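# The invariant subspace and subset problems for Fréchet spaces without continuous norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Fréchet spaces without continuous norm that carry an operator with no non-trivial closed invariant subspace. This removes the Schauder basis hypothesis from a theorem of Menet. On each such space we construct an operator for which every non-zero vector is hypercyclic, and the same holds for all its positive multiples. The construction also applies to spaces of distributions. Finally, we show that the classification does not extend to all non-normable spaces: there is a nuclear Köthe space with a continuous norm on which every operator has a non-trivial closed invariant subspace.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and operators are continuous and linear. The topology of a Fréchet space $X$ is given by seminorms $p_1\le p_2\le\cdots$. We write $\omega=\mathbb K^{\mathbb N}$. An operator is *hypertransitive* if every non-zero vector has a dense orbit. Equivalently, it has no non-trivial closed invariant subset.

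### Previous results

Enflo and Read constructed operators without non-trivial closed invariant subspaces on Banach spaces, and Read [R] constructed a hypertransitive operator on $\ell_1$. Among non-normable Fréchet spaces *with* a continuous norm, Goliński [G] found a hypertransitive operator on the space $s$ of rapidly decreasing sequences. Menet [M1] did so on a large class of spaces with a basis, including $H(\mathbb C)$.

For Fréchet spaces *without* continuous norm, the best known results are the following.

* If $\ker p_j/\ker p_{j+1}$ is finite-dimensional for all large $j$, then every operator has a non-trivial closed invariant subspace [M1, Theorem 2.1]. As observed there, these are exactly the spaces $\omega\oplus Y$ where $Y$ has a continuous norm.
* Goliński and Przestacki [GP] constructed an operator without non-trivial closed invariant subspaces on $C^\infty(\mathbb R)$.
* Menet [M2] constructed such an operator whenever $X$ **has a Schauder basis** and $\ker p_j/\ker p_{j+1}$ is infinite-dimensional for infinitely many $j$.

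These results leave open the case of spaces without a basis. They also leave open the invariant *subset* problem, even for $C^\infty(\mathbb R)$ and $(\ell_2)^{\mathbb N}$.

### New results

We settle both questions. Say that an operator $T$ on $X$ has **property (H)** if, for every $\lambda>0$, every $d\ge1$ and all non-zero $x_1,\dots,x_d\in X$, the set
$$\big\{\big((\lambda T)^nx_1,\ (\lambda T)^{2n}x_2,\ \dots,\ (\lambda T)^{dn}x_d\big):n\ge1\big\}$$
is dense in $X^d$. The case $d=1$ says that every positive multiple of $T$ is hypertransitive, which is impossible on a Banach space.

**Theorem A.** *For a Fréchet space $X$ without continuous norm, the following are equivalent.*

1. *Some operator on $X$ has no non-trivial closed invariant subspace.*
2. *Some operator on $X$ is hypertransitive.*
3. *Some operator on $X$ has property (H).*
4. *$X$ is separable, and $\ker p_j/\ker p_{j+1}$ is infinite-dimensional for infinitely many $j$.*

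**Corollary B.** *Let $\Omega$ be a non-empty open subset of a Euclidean space of positive dimension. Each of the following spaces carries an operator with property (H):*

* *$C^k(\Omega)$ for $0\le k\le\infty$, and $L^p_{\rm loc}(\Omega)$ for $1\le p<\infty$;*
* *$Y^{\mathbb N}$, for every separable Fréchet space $Y$ that is neither finite-dimensional nor isomorphic to $\omega$;*
* *the space of distributions $\mathcal D'(\Omega)$ with its strong topology.*

For example, $Y$ may be a Banach space failing the approximation property, in which case $Y^{\mathbb N}$ has no Schauder basis.

In view of Theorem A and [M1], one might expect the spaces $\omega\oplus Y$ to be the only separable non-normable Fréchet spaces on which every operator has a non-trivial closed invariant subspace. This is false.

**Theorem C.** *Let $a_{k,n}=\exp(n^k2^{n^2})$ and*
$$\Lambda=\Big\{x\in\mathbb C^{\mathbb N}:\ \|x\|_k=\sum_{n\ge1}a_{k,n}|x_n|<\infty\ \text{ for all }k\ge0\Big\}.$$
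*Then $\Lambda$ is a nuclear Fréchet space with a basis and a continuous norm. Every operator on $\Lambda$ is a scalar plus a compact operator, or commutes with a projection other than $0$ and $\mathrm{id}$. In both cases it has a non-trivial closed invariant subspace.*

To our knowledge, this is the first separable non-normable Fréchet space with a continuous norm on which every operator has such a subspace.

### Method

We construct one operator from a large sequence space $G$ into a small sequence space $F\subset G$, as a limit of nilpotent finite matrices (Sections 2–4). We then place $X$ between $F$ and $G$ (Section 5).

Several ideas are borrowed. Dividing polynomials over a compact set, and approximating polynomials in $T$ by powers of $T$, are due to Read; see [R] and [GR]. Descending slowly through the kernels of the seminorms, and normalising by a discontinuous norm, come from [GP] and [M2]. Covering an interval of multiples by means of the harmonic series is standard in common hypercyclicity [CS]. The biorthogonal system in Section 5 is a filtered version of Markushevich's classical construction.

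## 2. A perturbation lemma

Let $I=\{0,1,2,\dots\}\times\{1,2,\dots\}$. The *level* of $\iota=(k,n)$ is $\operatorname{lev}\iota=k$. Fix arbitrary weights $w_\iota\ge1$. For $x\in\mathbb K^I$ and $l\ge1$, put
$$|x|_l=\sum_{\operatorname{lev}\iota<l}w_\iota|x_\iota|,\qquad q_l(x)=\sup_{\operatorname{lev}\iota\le l}|x_\iota|.$$
Note that $q_l$ involves the coordinates of level $l$, while $|\cdot|_l$ does not. Define the Fréchet spaces
$$F=\{x:|x|_l<\infty\text{ for all }l\},\qquad G=\{x:q_l(x)<\infty\text{ for all }l\}.$$
Since $q_l\le|\cdot|_{l+1}$, we have a continuous inclusion $F\subset G$. The space $E$ of finitely supported vectors is dense in $F$.

For a linear map $S:G\to F$, let $\|S\|_l$ be the least constant $C$ such that $|Sx|_l\le Cq_l(x)$ for all $x\in G$. Put $\|S\|_l=\infty$ if there is no such constant.

For a finite set $J\subset I$, let $\pi_J$ be the coordinate projection. A *finite matrix supported on $J$* is a linear map $A:G\to G$ with $A=\pi_JA\pi_J$. It is continuous from $G$ to $F$. We say that $B$ is *$(R,\varepsilon)$-close* to $A$ if
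$$\|B^r-A^r\|_l\le\varepsilon\qquad(1\le r\le R,\ 1\le l\le R).$$

**Lemma 1.** *Let $1\le N\le R$ be integers, let $c=R^2+R+1$, and let $\varepsilon>0$. Let $A$ be a finite matrix with $A^R=0$, and let $H_1,\dots,H_b$ be finite matrices commuting with $A$. Then there is a finite matrix $B$, $(R,\varepsilon)$-close to $A$, such that $B^{bc+R}=0$ and*
$$\|B^{ic+r}-A^rH_i\|_N\le\varepsilon\qquad(1\le i\le b,\ 0\le r<R).$$

It will matter that $c$ depends neither on $b$ nor on the $H_i$.

*Proof.* Choose a non-empty finite set $J$ supporting $A$ and all the $H_i$. Regard these maps as operators on $Y=\mathbb K^J$, with the supremum norm. Put $m=bc+R$, $H_0=\mathrm{id}_Y$, and $H_i=0$ for $i>b$.

**Step 1: a pattern of levels.** For $0\le r<c$, let $h(r)=\lfloor(c-1-r)/R\rfloor$. Then $h(r)\ge R$ for $r\le R$. Moreover,
$$h(r')\ge1,\ \ 0\le r\le R\quad\Longrightarrow\quad r+r'<c\ \text{ and }\ h(r+r')\ge h(r')-1.\tag{1}$$

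Write each $j\ge1$ as $j=ic+r$ with $0\le r<c$. Call $j$ *special* if $i\ge1$ and $r<R$. Define
$$C_j=A^rH_i,\qquad k_j=\begin{cases}N&\text{if $j$ is special},\\ h(r)&\text{otherwise.}\end{cases}$$
In all cases $k_j\le h(r)$. Also $C_j=0$ for $j\ge m$.

Call a pair $(n,l)$ *relevant* in either of two cases:

* (α) $1\le n\le R$ and $1\le l\le R$;
* (β) $n$ is special, $n<m$, and $l=N$.

For a relevant pair we have $k_n\ge l$. We claim that also, for every $j\ge1$,
$$k_j>l\quad\Longrightarrow\quad k_{j+n}\ge l\ \text{ and }\ C_{j+n}=C_nC_j.\tag{2}$$

Write $n=ic+r$ and $j=i'c+r'$ with $0\le r,r'<c$. Then $r\le R$ and $h(r')\ge k_j\ge l+1$. By (1), the remainder of $j+n$ modulo $c$ is $r+r'$, and $h(r+r')\ge l$. This gives $k_{j+n}\ge l$ if $j+n$ is not special. If $j+n$ is special, then $k_{j+n}=N$. In case (β) we have $N=l$. In case (α) we have $i=0$, so $j$ is special too, and $N=k_j>l$.

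Next, since $H_i$ commutes with $A$,
$$C_{j+n}=A^{r+r'}H_{i+i'},\qquad C_nC_j=A^{r+r'}H_iH_{i'}.$$
These agree if $i=0$ or $i'=0$. Otherwise we are in case (β), so $k_j>N$ and $j$ is not special. As $i'\ge1$, this forces $r'\ge R$, and both expressions vanish. This proves (2).

**Step 2: the matrix.** Every level is infinite. So we can choose pairwise disjoint sets $J_1,\dots,J_{m-1}\subset I\setminus J$, where $J_j$ consists of $|J|$ indices of level $k_j$. Identify each $\mathbb K^{J_j}$ with $Y$ through a bijection $J_j\to J$.

Let $t_1,\dots,t_{m-1}>0$ be numbers to be chosen later. Let $V_j:Y\to\mathbb K^{J_j}\subset E$ be $t_j$ times the identification, and let $U_j:G\to Y$ be $t_j^{-1}$ times the restriction to $J_j$. Let $V_0$ be the inclusion of $Y$, and let $U_0$ be the restriction to $J$. Put $V_j=0$ for $j\ge m$. Then $U_iV_j=\delta_{ij}\,\mathrm{id}_Y$ for $0\le i<m$ and $j\ge0$. Set
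$$S=\sum_{j=0}^{m-1}V_{j+1}U_j,\qquad W=\sum_{j=1}^{m-1}V_0C_jU_j,\qquad B=(\mathrm{id}+W)\,S\,(\mathrm{id}-W).$$

The map $B$ is a finite matrix. Since $W^2=0$, it is similar to $S$, so $B^m=0$. For $n\ge1$,
$$S^n(\mathrm{id}-W)=V_nU_0+\sum_{j=1}^{m-1}(V_{j+n}-V_nC_j)U_j.$$
Also $(\mathrm{id}+W)V_j=V_j+V_0C_j$ for every $j\ge1$; both sides vanish if $j\ge m$. Hence
$$B^n-V_0C_nU_0=V_n\Big(U_0-\sum_{j=1}^{m-1}C_jU_j\Big)+\sum_{j=1}^{m-1}D_{n,j}U_j,\tag{3}$$
where
$$D_{n,j}=V_{j+n}+V_0(C_{j+n}-C_nC_j).$$

**Step 3: the scalars.** The map $D_{n,j}$ does not depend on $t_1,\dots,t_j$. We may therefore choose $t_{m-1},t_{m-2},\dots,t_1$, in this order, so large that
$$|D_{n,j}y|_R\le\frac{\varepsilon}{m}\,t_j\|y\|_\infty\qquad(y\in Y,\ 1\le n<m).$$

Let $(n,l)$ be relevant, and apply (3) to $x\in G$. The first term on the right is annihilated by $|\cdot|_l$, because $k_n\ge l$. By (2), so is each term $D_{n,j}U_jx$ with $k_j>l$. If $k_j\le l$, then $\|U_jx\|_\infty\le q_l(x)/t_j$, and so $|D_{n,j}U_jx|_l\le\varepsilon q_l(x)/m$. Thus
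$$\|B^n-V_0C_nU_0\|_l\le\varepsilon.$$
Finally, $V_0C_nU_0$ equals $A^n$ in case (α), and equals $A^rH_i$ in case (β) with $n=ic+r$. ∎

## 3. Two approximation lemmas

For a polynomial $P$, let $|P|$ be the sum of the moduli of its coefficients.

**Lemma 2.** *Let $N,M\ge1$ be integers, let $\operatorname{lev}\iota<N$, and let $y\in E$. Put*
$$\mathcal K(\iota,N,M)=\{x\in G:\ q_N(x)\le M,\ |x_\iota|\ge1/M\}.$$
*For every nilpotent finite matrix $A$ and all $R\ge1$, $\varepsilon>0$, there are a nilpotent finite matrix $A'$, $(R,\varepsilon)$-close to $A$, and an integer $D$ with the following property. For every $x\in\mathcal K(\iota,N,M)$ there is a polynomial $P$ such that*
$$P(0)=0,\qquad\deg P\le D,\qquad|P|\le D,\qquad|P(A')x-y|_N\le3/M.$$

*Proof.* Write $\mathcal K=\mathcal K(\iota,N,M)$ and $f(x)=x_\iota$. Note that $|f(x)|\le|x|_N$ on $F$. Increasing $R$, assume that $R\ge N$ and $A^R=0$. Put $c=R^2+R+1$ and $m=c+R$.

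**First perturbation.** Let $J$ be a finite set that supports $A$ and contains $\iota$ and the support of $y$. Choose $0<\delta\le\varepsilon/2$ with $\delta\le1/(4M^2)$ and $\delta q_N(y)\le1/M$. Apply Lemma 1 with $b=1$, $H_1=\pi_J$ and tolerance $\delta$. We obtain $B$, $(R,\delta)$-close to $A$, with $B^m=0$ and
$$|B^cy-y|_N\le1/M.\tag{4}$$
For $x\in\mathcal K$ and $0\le r<R$, both $f(B^{c+r}x)$ and $f(B^rx)$ are within $\delta M$ of $f(A^r\pi_Jx)$. Therefore
$$|f(B^{c+r}x)-f(B^rx)|\le\frac1{2M},\qquad\text{and in particular}\quad|f(B^cx)|\ge\frac1{2M}.\tag{5}$$

**An operator commuting with $B$.** For $x\in G$, define
$$\varphi_x(z)=\sum_{j=0}^{m-1}f(B^{m-1-j}x)\,z^j,\qquad Hx=\varphi_x(B)y.$$
Then $H$ is a finite matrix. It commutes with $B$, since by telescoping
$$BHx-HBx=f(x)B^my-f(B^mx)y=0.$$

For a polynomial $\psi$, let $\psi^-$ be the sum of its terms of degree less than $c$, and let $\psi^+=\psi-\psi^-$. The coefficients of $\varphi_x^+$ are the numbers $f(B^rx)$ with $0\le r<R$. For the same $r$, the number $f(B^{c+r}x)$ is the coefficient of $z^{R-1-r}$ in $\varphi_x^-$. So for $x\in\mathcal K$, (5) gives
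$$|\varphi_x^-|\ge\frac1{2M},\qquad|\varphi_x^+|\le|\varphi_x^-|+\frac R{2M}\le(R+1)|\varphi_x^-|.$$
Thus $\varphi_x/|\varphi_x^-|$ belongs to the compact set
$$\Sigma=\{\psi:\ \deg\psi<m,\ |\psi^-|=1,\ |\psi^+|\le R+1\}.$$

**Division.** Each $\psi\in\Sigma$ has the form $z^\nu u(z)$ with $\nu<c$ and $u(0)\ne0$. Since $u$ is invertible modulo $z^m$, there is a polynomial $Q$ of degree less than $m$ with $Q\psi\equiv z^c\pmod{z^m}$. Then $Q(B)\psi(B)y=B^cy$.

By continuity in $\psi$ and compactness, there is a finite set $\mathcal Q$ of polynomials of degree less than $m$ such that every $\psi\in\Sigma$ satisfies $|Q(B)\psi(B)y-B^cy|_N\le1/M$ for some $Q\in\mathcal Q$. Put $D_0=2M\max_{Q\in\mathcal Q}|Q|$.

For $x\in\mathcal K$, take such a $Q$ for $\psi=\varphi_x/|\varphi_x^-|$, and put $Q_x=Q/|\varphi_x^-|$. By (4),
$$\deg Q_x<m,\qquad|Q_x|\le D_0,\qquad|Q_x(B)Hx-y|_N\le2/M.\tag{6}$$

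**Second perturbation.** Apply Lemma 1 to $B$, with $m$ in place of $R$, with $b=1$ and $H_1=H$, and with tolerance $\delta'=\min\{\varepsilon/2,\,1/(D_0M^2)\}$. We obtain a nilpotent finite matrix $A'$ that is $(m,\varepsilon/2)$-close to $B$, and hence $(R,\varepsilon)$-close to $A$. With $c'=m^2+m+1$, it satisfies
$$\|(A')^{c'+r}-B^rH\|_N\le\delta'\qquad(0\le r<m).$$
For $x\in\mathcal K$, the polynomial $P=z^{c'}Q_x$ therefore satisfies
$$|P(A')x-Q_x(B)Hx|_N\le D_0\delta'M\le1/M.$$
Together with (6), this proves the lemma for any integer $D\ge\max\{D_0,c'+m\}$. ∎

**Lemma 3.** *Let $N,M\ge1$ be integers, and let $P_1,\dots,P_d$ be polynomials vanishing at $0$. For every nilpotent finite matrix $A$ and all $R\ge1$, $\varepsilon>0$, there are a nilpotent finite matrix $A'$, $(R,\varepsilon)$-close to $A$, and an integer $D$ with the following property. For every $\lambda\in[1/M,M]$ there are $n\ge1$ with $dn\le D$, and $\theta\in[1,1+1/M]$, such that*
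$$\|(\lambda A')^{an}-\theta^aP_a(A')\|_N\le1/M\qquad(1\le a\le d).$$

*Proof.* Increasing $R$, assume that $R\ge N$, $A^R=0$, and $R\ge\deg P_a$ for all $a$. Put $c=R^2+R+1$. For $u\ge0$, define
$$n_u=(ud+1)c,\qquad\mu_0=1/M,\qquad\mu_{u+1}=(1+1/M)^{1/n_u}\mu_u.$$
Since $\sum_u1/n_u=\infty$, there is $v\ge0$ with $\mu_{v+1}\ge M$. Put $b=d(vd+1)$ and $D=bc=dn_v$.

The integers $a(ud+1)$, for $1\le a\le d$ and $0\le u\le v$, are pairwise distinct, because the residue modulo $d$ determines $a$. Define
$$H_{a(ud+1)}=\mu_u^{-an_u}P_a(A),$$
and let $H_i=0$ for the remaining $i\in\{1,\dots,b\}$. Let $A'$ be given by Lemma 1 with a tolerance $\delta\le\varepsilon$ such that
$$\big(M^D+2^d\max_a|P_a|\big)\delta\le1/M.$$

Given $\lambda\in[1/M,M]$, choose $u\le v$ with $\mu_u\le\lambda\le\mu_{u+1}$. Put $n=n_u$ and $\theta=(\lambda/\mu_u)^n\in[1,1+1/M]$. Then
$$(\lambda A')^{an}-\theta^aP_a(A')=\lambda^{an}\big((A')^{an}-H_{a(ud+1)}\big)+\theta^a\big(P_a(A)-P_a(A')\big).$$
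In $\|\cdot\|_N$, the two terms on the right are at most $M^D\delta$ and $2^d|P_a|\delta$. ∎

## 4. The model operator

**Theorem 4.** *For every choice of weights there is an operator $T:G\to F$ with the following property. For all $\lambda>0$, $d\ge1$ and non-zero $x_1,\dots,x_d\in G$, the set*
$$\big\{\big((\lambda T)^{an}x_a\big)_{a=1}^d:n\ge1\big\}$$
*is dense in $F^d$.*

*Proof.* Call a scalar rational if its real and imaginary parts are rational. Consider two kinds of tasks:

* the data $(\iota,N,M,y)$ of Lemma 2, where $y$ has rational coordinates;
* the data $(N,M,P_1,\dots,P_d)$ of Lemma 3, where the $P_a$ have rational coefficients.

Enumerate all tasks as $\tau_1,\tau_2,\dots$.

**Construction.** Start with $A_0=0$, $R_0=1$ and $\varepsilon_0=1$. At step $\nu\ge1$, apply the lemma corresponding to $\tau_\nu$. It gives a nilpotent finite matrix $A_\nu$ that is $(R_{\nu-1},\varepsilon_{\nu-1})$-close to $A_{\nu-1}$, together with an integer $D$.

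Then choose an integer $R_\nu>R_{\nu-1}$ that is at least $N$, $D$ and the degree of every polynomial listed in $\tau_\nu$. Choose $0<\varepsilon_\nu\le\varepsilon_{\nu-1}/2$ so that, according to the kind of task,
$$2\varepsilon_\nu DM\le1/M\qquad\text{or}\qquad2\varepsilon_\nu\big(M^D+2^d\max_a|P_a|\big)\le1/M.\tag{7}$$

**The limit.** For $r\ge1$ and $x\in G$, the sequence $(A_\nu^rx)_\nu$ is Cauchy in $F$. Let $S_rx$ be its limit. Then
$$\|S_r-A_\nu^r\|_l\le2\varepsilon_\nu\qquad(1\le r,l\le R_\nu).$$
Since each $A_\nu$ is continuous and $R_\nu\to\infty$, the map $T=S_1$ is continuous from $G$ to $F$. For $R_\nu\ge l$,
$$|A_\nu^{r+1}x-TS_rx|_l\le2\varepsilon_\nu\,q_l(A_\nu^rx)+|T(A_\nu^rx-S_rx)|_l.$$
The right side tends to $0$, because $A_\nu^rx\to S_rx$ in $F$ and hence in $G$. So $S_{r+1}=TS_r$, which gives $S_r=T^r$ for all $r$. Thus $T$ is $(R_\nu,2\varepsilon_\nu)$-close to $A_\nu$ for every $\nu$.

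By (7), the conclusions of the two lemmas pass to $T$ with an extra error of at most $1/M$:

* **(a)** For every task $(\iota,N,M,y)$ and every $x\in\mathcal K(\iota,N,M)$, there is a polynomial $P$ with $P(0)=0$ and $|P(T)x-y|_N\le4/M$.
* **(b)** For every task $(N,M,P_1,\dots,P_d)$ and every $\lambda\in[1/M,M]$, there are $n\ge1$ and $\theta\in[1,1+1/M]$ with $\|(\lambda T)^{an}-\theta^aP_a(T)\|_N\le2/M$ for $1\le a\le d$.

**Density.** Let $x\in G$ be non-zero, and choose $\iota$ with $x_\iota\ne0$. For each $N>\operatorname{lev}\iota$, we have $x\in\mathcal K(\iota,N,M)$ for all large $M$. By (a), the set $\{P(T)x:P(0)=0\}$ is dense in $F$. It remains dense if we allow only rational coefficients.

Now fix $\lambda>0$, non-zero $x_1,\dots,x_d\in G$, targets $y_1,\dots,y_d\in F$, an integer $N\ge1$ and $\eta>0$. Choose polynomials $P_a$ with rational coefficients such that $P_a(0)=0$ and $|P_a(T)x_a-y_a|_N<\eta$. For every $M\ge\max\{\lambda,1/\lambda\}$, (b) gives $n\ge1$ such that, for all $a$,
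$$|(\lambda T)^{an}x_a-P_a(T)x_a|_N\le\frac2Mq_N(x_a)+\Big(\big(1+\tfrac1M\big)^d-1\Big)|P_a(T)x_a|_N.$$
For large $M$ the right side is less than $\eta$. Then $|(\lambda T)^{an}x_a-y_a|_N<2\eta$ for all $a$. ∎

**Corollary 5.** *Let $X$ be a topological vector space. Suppose that, for some weights, there are operators*
$$F\xrightarrow{\ \Psi\ }X\xrightarrow{\ \Phi\ }G$$
*such that $\Psi$ has dense range, $\Phi$ is injective, and $\Phi\Psi$ is the inclusion. Then $X$ carries an operator with property (H).*

*Proof.* Let $T$ be as in Theorem 4, and put $T_X=\Psi T\Phi$. Then $T_X^n=\Psi T^n\Phi$ for $n\ge1$. The map $\Phi$ sends non-zero vectors to non-zero vectors. The map $\Psi\times\dots\times\Psi$ sends dense subsets of $F^d$ to dense subsets of $X^d$. ∎

## 5. Proofs of Theorem A and Corollary B

Write $Z_k=\ker p_k$ for $k\ge1$, and $Z_0=X$.

**Proposition 6.** *A Fréchet space satisfying condition 4 of Theorem A satisfies the hypothesis of Corollary 5.*

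*Proof.* Passing to a subsequence of the seminorms, we may assume that $Z_k/Z_{k+1}$ is infinite-dimensional for every $k\ge0$. A *pair of level $k$* is a pair $(e,f)\in X\times X'$ with
$$e\in Z_k,\qquad|f|\le p_{k+1},\qquad f(e)=1.$$

Given a finite biorthogonal family of such pairs $(e_\iota,f_\iota)$, consider the projection
$$Qx=x-\sum_\iota f_\iota(x)e_\iota.$$
A pair of level $k\ge l$ has $p_l(e_\iota)=0$, and a pair of level $k<l$ has $|f_\iota|\le p_l$. Hence $p_l\circ Q$ is bounded by a multiple of $p_l$, for every $l$. In particular $QZ_k\subset Z_k$. This gives an extension rule:

> If $v\in Z_k$, and $g$ is a $p_{k+1}$-continuous functional with $g(Qv)\ne0$, then suitable non-zero multiples of $Qv$ and $g\circ Q$ form a pair of level $k$. Adding this pair keeps the family biorthogonal.

Choose a countable dense subset of $X$. For each $k\ge0$, choose a countable set $\mathcal G_k$ of $p_{k+1}$-continuous functionals whose common kernel is $Z_{k+1}$. This is possible because the normed space $(X/Z_{k+1},p_{k+1})$ is separable.

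List in one sequence all vectors of the dense set and all couples $(k,g)$ with $g\in\mathcal G_k$. Starting from the empty family, treat them in turn. Here $Q$ denotes the projection of the current family.

* *A vector $v$.* If $Qv=0$, do nothing. Otherwise $Qv\in Z_k\setminus Z_{k+1}$ for some $k$. By Hahn–Banach, there is a $p_{k+1}$-continuous $g$ with $g(Qv)\ne0$. Apply the rule to $Qv$ and $g$. In both cases, $v$ now lies in the span of the chosen vectors.
* *A couple $(k,g)$.* If $g\circ Q$ vanishes on $Z_k$, do nothing. Otherwise apply the rule to $g$ and a suitable $v\in Z_k$; the updated projection then satisfies $g\circ Q=0$. In both cases, $g\circ Q$ vanishes on $Z_k$ after this step.

We obtain a countable biorthogonal family $(e_\iota,f_\iota)$ whose vectors span a dense subspace of $X$. We claim that
$$x\in Z_k\ \text{ and }\ f_\iota(x)=0\text{ for all pairs of level }k\quad\Longrightarrow\quad x\in Z_{k+1}.\tag{8}$$
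Indeed, the functionals of level less than $k$ vanish on $Z_k$. Let $g\in\mathcal G_k$, and let $Q$ be the projection just after $(k,g)$ was treated. Then $g(Qx)=0$. Also $x-Qx$ is a combination of vectors of level greater than $k$, so it lies in $Z_{k+1}\subset\ker g$. Hence $g(x)=0$ for all $g\in\mathcal G_k$, which proves (8).

Since $Z_k/Z_{k+1}$ is infinite-dimensional, (8) shows that there are infinitely many pairs of each level. We may therefore index the family by $I$, respecting levels. Define
$$\Phi x=(f_\iota(x))_{\iota\in I}.$$
Then $q_l(\Phi x)\le p_{l+1}(x)$, so $\Phi:X\to G$ is continuous. If $\Phi x=0$, then (8) and induction give $x\in\bigcap_kZ_k=\{0\}$.

Finally, put $w_{(k,n)}=1+p_{k+n}(e_{(k,n)})$. For each $l$, only finitely many indices satisfy $k+n<l$. So there is a constant $L_l$ with $p_l(e_\iota)\le L_lw_\iota$ for all $\iota$. Moreover $p_l(e_\iota)=0$ when $\operatorname{lev}\iota\ge l$. Hence, for $y\in F$, the series
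$$\Psi y=\sum_\iota y_\iota e_\iota$$
converges absolutely in $X$, and $p_l(\Psi y)\le L_l|y|_l$. The range of $\Psi$ contains every $e_\iota$, so it is dense. Biorthogonality gives $\Phi\Psi y=y$. ∎

*Proof of Theorem A.* Proposition 6 and Corollary 5 give $4\Rightarrow3$. The implications $3\Rightarrow2\Rightarrow1$ are immediate.

Assume 1, and let $T$ be an operator without non-trivial closed invariant subspaces. Then $X$ is the closed span of an orbit, so it is separable. The rest of condition 4 follows from [M1, Theorem 2.1]; we include a short proof.

Suppose that $Z_j/Z_{j+1}$ is finite-dimensional for all $j\ge j_0$. We may assume $p_{j_0}\ne0$. Put $Z=Z_{j_0}$ and
$$Y_n=\{x:T^ix\in Z\text{ for }0\le i\le n\}.$$
Each $Y_n$ is a proper closed subspace. By continuity it contains some $Z_j$, so it is non-zero. If $Y_{n-1}=Y_n$, this subspace would be invariant. So for every $n\ge1$ we can pick $x_n\in Y_{n-1}\setminus Y_n$, and then $T^nx_n\notin Z$.

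Apply Baire's theorem in the dual of the normed space $(X/Z,p_{j_0})$. It gives $f\in X'$ vanishing on $Z$, with $f(T^nx_n)\ne0$ for all $n\ge1$. The functionals $g_n=(f\circ T^n)|_Z$ are linearly independent, because $g_i(x_n)=0$ for $i<n$ and $g_n(x_n)\ne0$.

By completeness, $Z$ is the projective limit of the finite-dimensional spaces $Z/Z_j$, $j\ge j_0$. Hence every linear form on $Z'=\bigcup_j(Z/Z_j)'$ is evaluation at a point of $Z$. So there is $x\in Z$ with $g_1(x)=1$ and $g_n(x)=0$ for all $n\ge2$. The closed invariant subspace $\bigcap_{n\ge2}\ker(f\circ T^n)$ contains $x\ne0$ but not $x_2$. This is a contradiction. ∎

*Proof of Corollary B.* The spaces $C^k(\Omega)$ and $L^p_{\rm loc}(\Omega)$ are separable. Take the usual seminorms associated with a compact exhaustion $(K_j)$ of $\Omega$ such that each $K_{j+1}\setminus K_j$ contains a ball. Functions supported in that ball show that $\ker p_j/\ker p_{j+1}$ is infinite-dimensional. So Theorem A applies.

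Let $Y$ have seminorms $r_1\le r_2\le\cdots$, and give $Y^{\mathbb N}$ the seminorms $p_j(y)=\max_{n\le j}r_j(y_n)$. The coordinate of index $j+1$ shows that $\ker p_j/\ker p_{j+1}$ contains a copy of $Y/\ker r_{j+1}$. This quotient is infinite-dimensional for large $j$, unless $Y$ is finite-dimensional or isomorphic to $\omega$. Again Theorem A applies.

By the theorem of Valdivia and Vogt (see [V]), $\mathcal D'(\Omega)$ is isomorphic to $(s')^{\mathbb N}$. Here $s'$ is the strong dual of $s$, that is, the space of sequences of polynomial growth. Index the coordinates of this product by $I$, one factor for each level. Take $w_{(k,n)}=2^n$, and put
$$(\Phi x)_{(k,n)}=2^{-n}x_{(k,n)},\qquad(\Psi y)_{(k,n)}=2^ny_{(k,n)}.$$
The norm $\sup_n2^{-n}|x_n|$ is continuous on $s'$, and the inclusion $\ell_1\subset s'$ is continuous with dense range. So Corollary 5 applies. ∎

## 6. Proof of Theorem C

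This section is independent of the previous ones. It is guided by a phenomenon known from the work of Dragilev and Zakharyuta: operators on very lacunary Köthe spaces are diagonal up to a compact perturbation. We use two classical results.

* **Aronszajn–Smith** [AS]. A compact operator on a complex Banach space of dimension at least $2$ has a non-trivial closed invariant subspace.
* **Spectral variation** [B, Section VIII.1]. The eigenvalues of two complex $n\times n$ matrices $A$ and $B$, counted with multiplicity, can be paired so that paired eigenvalues differ by at most
$$4(\|A\|+\|B\|)^{1-1/n}\|A-B\|^{1/n}.$$

Here and below, $\|\cdot\|$ without a subscript is the Euclidean operator norm.

The weights increase in $n$ and satisfy
$$a_{k+1,n}=(a_{k,n})^n,\qquad a_{k,n-1}\le a_{0,n}\ \text{ for each fixed $k$ and all large }n.\tag{9}$$
In particular $\sum_na_{k,n}/a_{k+1,n}<\infty$. So $\Lambda$ is nuclear by the Grothendieck–Pietsch criterion, and its bounded sets are relatively compact. The unit vectors $e_j$ form a basis, and each $\|\cdot\|_k$ is a norm.

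Call a sequence $(u_n)$ *moderate* if $u_n=O(a_{k,n})$ for some $k$. Call it *negligible* if $u_n=O(1/a_{k,n})$ for every $k$; this is equivalent to $(u_n)\in\Lambda$. By (9):

* the moderate sequences form an algebra that contains $(n)$ and $(2^n)$ and is stable under $(u_n)\mapsto(u_n^n)$;
* the negligible sequences form an ideal in it that is stable under $(u_n)\mapsto(|u_n|^{1/n})$ and under $(u_n)\mapsto(\sum_{m\ge n}|u_m|)$.

### Finite sections and their eigenvalues

Let $T$ be an operator on $\Lambda$, with $Te_j=\sum_it_{ij}e_i$. Let $\pi_n$ be the projection onto the first $n$ coordinates, and regard $T_n=\pi_nT\pi_n$ as an $n\times n$ matrix. Let $T_n^\circ$ be obtained from $T_n$ by replacing $t_{n1},\dots,t_{n,n-1}$ by $0$.

By continuity, for every $k$ there are $C_k$ and $\kappa(k)$ such that
$$\sum_ia_{k,i}|t_{ij}|\le C_k\,a_{\kappa(k),j}\qquad(j\ge1).$$
Taking $k=0$ shows that $(\|T_n\|)$ and $(\|T_n^\circ\|)$ are moderate. For every $k$, (9) gives
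$$\rho_n:=\sum_{j<n}|t_{nj}|\le\frac{nC_k\,a_{\kappa(k),n-1}}{a_{k,n}}=O\Big(\frac{n\,a_{0,n}}{a_{k,n}}\Big).$$
Hence $(\rho_n)$ is negligible. Also $\|T_n-T_n^\circ\|\le\rho_n$.

The matrix $T_n^\circ$ is block upper triangular, with diagonal blocks $T_{n-1}$ and $t_{nn}$. Put $\lambda_{n,n-1}=t_{nn}$. By spectral variation, we can label the eigenvalues $\lambda_{1,n},\dots,\lambda_{n,n}$ of $T_n$ inductively so that
$$|\lambda_{j,n}-\lambda_{j,n-1}|\le\eta_n\qquad(1\le j\le n),$$
where $(\eta_n)$ is negligible. With this labelling, the eigenvalues of $T_n^\circ$ are $\lambda_{1,n-1},\dots,\lambda_{n,n-1}$.

It follows that $\lambda_j=\lim_n\lambda_{j,n}$ exists for every $j$. The sequence $\sigma_n=\sum_{m\ge n}\eta_m$ is negligible, and
$$|\lambda_{j,n}-\lambda_j|\le\sigma_n,\qquad|\lambda_{j,n-1}-\lambda_j|\le\sigma_n\qquad(1\le j\le n).\tag{10}$$

### Case 1: all the $\lambda_j$ equal one number $\lambda$

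Put $K=T-\lambda\,\mathrm{id}$ and $\kappa=\kappa(0)+1$. By (10), $|t_{jj}-\lambda|\le\sigma_j$. So for every $k$, and $j\ge2$,
$$\|Ke_j\|_k\le a_{k,j-1}\|Te_j\|_0+a_{k,j}\sigma_j+\sum_{i>j}a_{k,i}\rho_i=O(a_{\kappa,j}).$$
The index $\kappa$ does not depend on $k$. Hence $K$ extends to an operator from the Banach space $\Lambda_\kappa=\{x:\|x\|_\kappa<\infty\}$ into $\Lambda$. In particular, $K$ maps a neighbourhood of $0$ to a relatively compact set, so $K$ is compact.

Let $Z$ be the quotient of $\Lambda_\kappa$ by the kernel of this extension. Then $K=VU$, where $U:\Lambda\to Z$ has dense range and $V:Z\to\Lambda$ is injective.

If $\dim Z\le1$, then $K$ has a non-zero kernel vector, which spans an invariant line. Otherwise the compact operator $UV$ on $Z$ has a non-trivial closed invariant subspace $L$. The closed subspace $U^{-1}(L)$ is invariant under $K$, and hence under $T$. It is proper because $U$ has dense range. It is non-zero because it contains $VL$.

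### Case 2: $\lambda_p\ne\lambda_q$ for some $p$ and $q$

Put $\gamma=|\lambda_p-\lambda_q|/4$. The radii $r$ satisfying $\big|r-|\lambda_j-\lambda_p|\big|<\gamma2^{-j}$ for some $j\ge1$ form a set of measure at most $2\gamma$. So there is a circle $\Gamma$ centred at $\lambda_p$, with radius in $(0,4\gamma)$, such that
$$\operatorname{dist}(\lambda_j,\Gamma)\ge\gamma2^{-j}\qquad(j\ge1).$$

Choose $n_0\ge\max\{p,q\}$ with $\sigma_n\le\gamma2^{-n-1}$ for all $n\ge n_0$. For these $n$, (10) shows that all eigenvalues of $T_n$ and $T_n^\circ$ are at distance at least $\gamma2^{-n-1}$ from $\Gamma$. It also shows that $\lambda_{p,n}$ lies inside $\Gamma$ and $\lambda_{q,n}$ lies outside.

An invertible $n\times n$ matrix satisfies $\|A^{-1}\|\le\|A\|^{n-1}/|\det A|$. Hence the resolvents of $T_n$ and $T_n^\circ$ are bounded on $\Gamma$ by a moderate sequence. Let $P_n$ and $P_n^\circ$ be their Riesz projections for $\Gamma$, where $n\ge n_0$. Then $(\|P_n\|)$ is moderate. By the resolvent identity, $\delta_n=\|P_n-P_n^\circ\|$ is negligible.

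The subspace $\mathbb C^{n-1}$ is invariant under $T_n^\circ$, which acts on it as $T_{n-1}$. Therefore
$$(P_n-P_{n-1})x=(P_n-P_n^\circ)x\qquad(x\in\mathbb C^{n-1},\ n>n_0).\tag{11}$$

Regard $P_n$ as the operator $P_n\pi_n$ on $\Lambda$. For $j<n$ and $n>n_0$, (11) gives
$$\|(P_n-P_{n-1})e_j\|_k\le n\,a_{k,n}\delta_n,$$
and the right side is summable in $n$. So $(P_ne_j)_n$ converges in $\Lambda$ for every $j$. For $j\ge n_0$,
$$\sup_{n\ge n_0}\|P_ne_j\|_k\le j\,a_{k,j}\|P_j\|+\sum_{n>n_0}n\,a_{k,n}\delta_n.$$
For each $k$, the right side is moderate in $j$. Thus $(P_n)$ is equicontinuous, and it converges pointwise to an operator $P$ on $\Lambda$.

The sequence $(T_n)$ is also equicontinuous, and it converges pointwise to $T$. Passing to the limit in $P_n^2=P_n$ and $P_nT_n=T_nP_n$ gives $P^2=P$ and $PT=TP$.

It remains to show that $P$ is non-trivial. Choose $n\ge n_0$ with $\sum_{m>n}\delta_m<1$. By (11),
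$$\|Px-P_nx\|_{\ell_2}<\|x\|_{\ell_2}\qquad(0\ne x\in\mathbb C^n).$$
Since $T_n$ has eigenvalues on both sides of $\Gamma$, there are non-zero $x,x'\in\mathbb C^n$ with $P_nx=x$ and $P_nx'=0$. Then $Px\ne0$ and $Px'\ne x'$. So $P$ is neither $0$ nor $\mathrm{id}$, and its range is a non-trivial closed invariant subspace of $T$. ∎
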